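# Spacetimes without photon time delays beyond special relativity

Claude

*Autonomous unpublished manuscript*

**Abstract.** When momenta compose nonlinearly, the time of flight of a photon depends on the other momenta in the process and on their ordering. A κ-Poincaré model is known in which the delay vanishes if the photon comes first in the composition. We determine, to all orders, every analytic composition law, dispersion relation and locality-restoring spacetime for which the delay vanishes in all orderings. Associativity is not assumed. If all bracketings are allowed, the composition laws form an explicit family labelled by one four-vector. If momenta are always composed from the left, there is a larger family, which we also find. Both families contain nontrivial models with no delay in the vertex spacetime, where this had been thought impossible. Neither contains κ-Poincaré or Snyder kinematics.

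## 1. Introduction

### 1.1 Locality with a modified composition law

In deformed special relativity (DSR), the sum of momenta is replaced by a modified composition law (MCL), $p\oplus q$. Worldlines then fail to meet at distant interactions, a property known as relative locality [1].

Carmona, Cortés and Relancio [2,3] showed that a common interaction point can be recovered in a noncommutative spacetime. In Ref. [3] they computed photon time delays in this spacetime, and also in the spacetime formed by the vertex coordinates. In general the result depends on every momentum in the process, so that there is no definite prediction. They found an exception in κ-Poincaré, where the delay is zero if the photon is the first entry of the total momentum. They also concluded that the delay cannot vanish in the vertex spacetime. The exception matters because it suggests that the deformation scale $\Lambda$ could lie far below the Planck scale.

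### 1.2 Time delays and the ordering of momenta

Conditions for the absence of delays have been obtained for the one-particle system [4,5], and have been related to a momentum-space tetrad [6]. With interactions, Freidel and Smolin [7] found at first order that nonmetricity produces delays, while torsion produces a change of direction ("dual lensing"). A model in 2+1 dimensions with lensing and no leading-order delay was studied in Ref. [8].

Delays that depend on the ordering or on the other particles were found at leading order for κ-Poincaré [9] and for Snyder kinematics [10]. The locality construction was later related to associativity [11]. We are not aware of any work that determines which kinematics are free of delays for every position of the photon.

In this work we solve that problem in the framework of Ref. [3], for both of its notions of spacetime. The classification is given in Theorems 1 and 2. It implies that no choice of spacetime removes the delays of a de Sitter or anti-de Sitter kinematics, and it identifies the models that give a definite prediction.

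## 2. Time delays through local interactions

### 2.1 The photon in an arbitrary channel

A model consists of an MCL, a photon dispersion relation $C(p)=0$, and a matrix $\varphi^\alpha_\nu(p)$ that defines the spacetime. We take them to be real analytic near zero momentum, with

$$
p\oplus0=0\oplus p=p,\qquad C(p)=p^2+O(p^3),\qquad \varphi(0)=1 .
$$

Dots and squares of four-vectors refer to $\eta=\mathrm{diag}(1,-1,-1,-1)$. We write $\mathcal N$ for the future sheet of $C=0$. All statements are exact in a neighborhood of zero momentum.

Define the translations $\mathsf L_k(p)=k\oplus p$ and $\mathsf R_q(p)=p\oplus q$. A *channel* is an ordering and bracketing of the total momentum $\mathcal P$. As a function of the photon momentum, $\mathcal P=F(p)$, where $F$ is a product of translations. The other momenta will be called *spectators*. They belong to the source, the detector or other products of the interaction, and are arbitrary future-directed momenta.

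In the model of Ref. [3], the photon worldline ends at $x^\mu=\xi^\nu\,\partial\mathcal P_\nu/\partial p_\mu$, where $\xi$ is the vertex coordinate. The same total momentum is used at emission and at detection, as required by translation invariance [9]. In the new spacetime all the worldlines of a vertex meet at

$$
\zeta^\alpha=\xi^\nu\varphi^\alpha_\nu(\mathcal P).
$$

The vertex spacetime is the special case $\varphi=1$.

Along the worldline, $\dot x^\mu\propto\partial C/\partial p_\mu$. The separation between emission and detection is therefore proportional to a row vector $\tilde u$, which gives the delay $T$ over a distance $L$:

$$
\boxed{\ \tilde u=dC_p\,(dF_p)^{-1}\,\varphi(\mathcal P),\qquad T=L\left(\frac{\tilde u^0}{|\vec{\tilde u}|}-1\right).\ }\tag{1}
$$

By a *change of variables* we mean an analytic map $p\to f(p)$ with $f(0)=0$ and $df_0=1$, accompanied by $\varphi\to df\,\varphi$. It leaves $\zeta$ and $T$ unchanged. Since $\oplus$ and $\varphi$ are arbitrary, every basis of a given kinematics, with every choice of spacetime, is included in what follows.

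### 2.2 Two geometric properties

Let $g$ be the metric on momentum space for which the vector fields $\varphi^\alpha_\nu\,\partial/\partial p_\nu$ have scalar products $\eta^{\alpha\beta}$. By Eq. (1), $\tilde u$ is the conormal of the hypersurface $F(\mathcal N)$, expressed in this frame. Hence

$$
\boxed{\ T\equiv0\ \text{ in the channel }F\iff F(\mathcal N)\text{ is a null hypersurface of }g.\ }\tag{2}
$$

We say that *soft photons have no delay* if $T\to0$ when $p\to0$ along $\mathcal N$ at fixed spectators.

**Lemma 1.** Soft photons have no delay in the channel $F$ if and only if $dF_0$ is a conformal map from $\eta$ to $g(F(0))$.

*Proof.* For each future null $\ell$ there is a curve $p=t\ell+O(t^2)$ in $\mathcal N$. Along it, $\tilde u^\alpha/2t\to\ell^\nu(A^{-1})^\alpha_\nu$, where $A=\varphi(F(0))^{-1}dF_0$. These limits are all null exactly when $A$ is conformal, because a quadratic form that vanishes on the light cone is a multiple of $\eta$. ∎

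**Lemma 2.** Let $F(0)=k$, and let $dF_0$ be conformal for $\eta$ and close to the identity. If $F(\mathcal N)$ is null for $\eta$, then near $k$ it is the future light cone of $k$.

*Proof.* Shift $k$ to the origin. The hypersurface is a graph $p_0=E(\vec p)$, smooth for $\vec p\ne0$, with $E=|\vec p|+O(|\vec p|^2)$. It is null when $|\nabla E|=1$. Differentiating this equation shows that $\nabla E$ is constant along its own integral curves.

The descending curve from $\vec p$ is therefore a straight line on which $E$ decreases at unit rate. Since $E\ge|\vec p|/2$ near the origin, this line stays in the neighborhood and reaches the origin after a length $E(\vec p)$. Thus $E(\vec p)=|\vec p|$. ∎

### 2.3 Application to κ-Poincaré

The effect of the ordering is already visible at first order. Write $p\oplus q=p+q+\Gamma(p,q)+\dots$ with $\Gamma$ bilinear, and let $\ell=p/p_0$.

To this order $T=L\tilde u^2/2(\tilde u^0)^2$. The contributions of $C$ and $\varphi$ are the same in the channels $p\oplus q$ and $q\oplus p$. The factor $(dF)^{-1}$ contributes $-L\,\ell\cdot\Gamma(\ell,q)$ in the first channel and $-L\,\ell\cdot\Gamma(q,\ell)$ in the second. Hence

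$$
T_{q\oplus p}-T_{p\oplus q}=L\,\ell\cdot\big[\Gamma(\ell,q)-\Gamma(q,\ell)\big]+O(\Lambda^{-2}).\tag{3}
$$

For κ-Poincaré in the bicrossproduct basis, $\Gamma(p,q)=(0,-p_0\vec q/\Lambda)$, and the right-hand side is $-L\,\ell\cdot q/\Lambda$. This difference is independent of the basis, the dispersion relation and the spacetime.

For a spectator of mass $m$ at rest, one of the two delays thus has magnitude at least $Lm/2\Lambda$ at leading order. The cancellation found in Ref. [3] cannot be extended to the opposite ordering.

## 3. Kinematics without time delays

### 3.1 A family of conformal composition laws

Identify $p$ with the Hermitian matrix $p_0+p_i\sigma_i$, so that $p^2=\det p$. We use Liouville's theorem [12] in the following form. The conformal maps of Minkowski space defined near the origin, with differential there close to the identity, are

$$
k\mapsto q+M\,k\,(1-Bk)^{-1}M^\dagger .\tag{4}
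$$

Here $q$ and $B$ are Hermitian, and $M$ is invertible and defined up to a phase. For $q=0$ and $M=1$ one has the special conformal maps

$$
S_b(k)=k+2(b\cdot k)k-k^2b+O(k^3),
$$

where $b$ is the adjugate of $B$.

Given a four-vector $n$, set $N=(n^0+n^i\sigma_i)/4\Lambda$ and define

$$
\boxed{\begin{aligned}p\oplus_nq&=q+(1-iqN)\,p\,(1-NqNp)^{-1}(1+iNq)\\&=p+(1+ipN)\,q\,(1-NpNq)^{-1}(1-iNp).\end{aligned}}\tag{5}
$$

To see that the two expressions agree, take $N$ invertible and put $x=ipN$, $y=iqN$. The Cayley transforms $(1+x)(1-x)^{-1}$ and $(1+y)(1-y)^{-1}$ have product $(1+z)(1-z)^{-1}$, where

$$
1-z=(1-y)(1+xy)^{-1}(1-x).
$$

This relation can be rearranged in two ways:

$$
z=y+(1-y)\,x\,(1+yx)^{-1}(1+y)=x+(1+x)\,y\,(1+xy)^{-1}(1-x).
$$

These are the two lines of Eq. (5), with $z=i(p\oplus_nq)N$. Thus $\oplus_n$ is well defined and associative. Both properties extend to singular $N$ by continuity.

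These groups are not new. For timelike $n$ one has Segal's identification of compactified Minkowski space with $U(2)$ [13], and for general $n$ one has homotopes of the unitary group [14]. What we need is that both lines of Eq. (5) have the form (4), so that *all left and right translations of $\oplus_n$ are conformal*.

The bilinear term of Eq. (5) is $i(pNq-qNp)$. In components, with $\epsilon^{0123}=1$,

$$
(p\oplus_nq)_\rho=p_\rho+q_\rho+\tfrac12H^{\mu\nu}{}_\rho\,p_\mu q_\nu+\dots,\qquad H^{\mu\nu\rho}=\frac{n_\sigma\epsilon^{\sigma\mu\nu\rho}}{\Lambda}.\tag{6}
$$

For $n$ zero, timelike, spacelike or null, the Lie algebra is respectively $\mathbb R^4$, $\mathbb R\oplus su(2)$, $\mathbb R\oplus sl(2,\mathbb R)$ or the oscillator algebra.

### 3.2 The geometry selected by soft photons

We return to an arbitrary model, and assume only that soft photons have no delay in the channel $(k\oplus p)\oplus q$.

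Letting $q\to0$ in Lemma 1 shows that $d\mathsf L_k|_0$ is conformal. The same lemma applied to $F=\mathsf R_q\mathsf L_k$ then shows that $d\mathsf R_q|_k$ is conformal. These are analytic conditions that hold on an open set of spectators, so they hold for all small $k$ and $q$. Every $\mathsf R_q$ is therefore a conformal map of $g$.

Consider the frame

$$
Y^\alpha(k)=\left.\frac{\partial(k\oplus q)}{\partial q_\alpha}\right|_{q=0}.
$$

Since $d\mathsf L_k|_0$ is conformal, the metric $\bar g$ defined by $\bar g(Y^\alpha,Y^\beta)=\eta^{\alpha\beta}$ is a rescaling of $g$. Since the $\mathsf R_q$ are conformal, $\mathcal L_{Y^\alpha}\bar g=2s^\alpha\bar g$ for some functions $s^\alpha$. With $h^{\alpha\beta\gamma}=\bar g([Y^\alpha,Y^\beta],Y^\gamma)$, this reads

$$
h^{\alpha\beta\gamma}+h^{\alpha\gamma\beta}=-2s^\alpha\eta^{\beta\gamma}.
$$

Setting $\alpha=\beta=\gamma$ gives $s^\alpha=0$. The $Y^\alpha$ are therefore Killing fields of $\bar g$, and $h$ is totally antisymmetric. It follows that, for any field $W=f_\alpha Y^\alpha$,

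$$
(\mathcal L_W\bar g)(Y^\gamma,Y^\delta)=Y^\gamma f^\delta+Y^\delta f^\gamma.\tag{7}
$$

Orthonormal Killing frames were studied by Cartan and Schouten and by Wolf [15], and the next step is the four-dimensional case of their argument. The commutator $[Y^\alpha,Y^\beta]$ is Killing, so Eq. (7) implies that $Y^\delta h^{\alpha\beta\gamma}$ is antisymmetric in all four indices. The Jacobi identity becomes

$$
3\,Y^\gamma h^{\alpha\beta\delta}=\sum_{\text{cyclic in }\alpha\beta\gamma}h^{\alpha\beta}{}_\varepsilon\,h^{\varepsilon\gamma\delta}.
$$

Only four distinct indices need to be considered. In that case the right-hand side vanishes, because $\varepsilon$ would have to differ from all of them. Thus $h$ is constant, and it equals the tensor $H$ of Eq. (6) for one vector $n$. This $n$ is determined by the antisymmetric part of $\Gamma$, so it is unaffected by changes of variables.

The same argument applies to $\oplus_n$ with $\varphi=1$. By Eq. (6), its frame $Y_n^\alpha$ has the same structure constants $H$. The fields $(Y^\alpha,Y_n^\alpha)$ on the product of the two momentum spaces are then in involution. Their integral manifold through $(0,0)$ is the graph of a change of variables that sends $Y^\alpha$ to $Y^\alpha_n$.

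The frame $Y_n^\alpha$ is orthonormal for a rescaling of $\eta$, because the left translations of $\oplus_n$ are conformal. We have therefore proved the following.

**Proposition 1.** Suppose that soft photons have no delay in the channel $(k\oplus p)\oplus q$. Then there are a unique $n$ and a choice of variables in which:

- $Y^\alpha=Y_n^\alpha$;
- $\varphi(p)$ is a positive multiple of a Lorentz matrix at each $p$;
- every $\mathsf R_q$ is conformal for $\eta$.

### 3.3 A first possibility: all the channels

Assume in addition that soft photons have no delay in the channel $k\oplus(p\oplus q)$. Lemma 1, applied to $\mathsf L_k\mathsf R_q$, shows that every $\mathsf L_k$ is conformal too.

In the variables of Proposition 1, the maps $q\mapsto k\oplus q$ and $q\mapsto k\oplus_nq$ are both conformal. They have the same value and the same differential at $q=0$. By Liouville's theorem,

$$
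k\oplus q=k\oplus_nS_{b(k)}(q),\qquad b(0)=0,
$$

with $b$ analytic. For $q=tv$ this gives

$$
k\oplus tv=k\oplus_ntv+t^2W(k)+O(t^3),\qquad W=\big[2(b\cdot v)v_\alpha-v^2b_\alpha\big]Y^\alpha .
$$

Both $k\mapsto k\oplus tv$ and $k\mapsto k\oplus_ntv$ are conformal. Composing the first with the inverse of the second gives $\mathrm{id}+t^2W+O(t^3)$, so $W$ is a conformal Killing field for every $v$.

Contract Eq. (7) with $\ell_\gamma\ell_\delta$, where $\ell\neq0$ is null, and put $w=\ell_\gamma Y^\gamma b$. The result is

$$
2(w\cdot v)(\ell\cdot v)=(w\cdot\ell)\,v^2\qquad\text{for all }v.
$$

As quadratic forms in $v$, the left side has rank at most two, while the right side has rank zero or four. Both must vanish, and so $w=0$. Null vectors span the space, so $b$ is constant. Hence $b=0$ and $\oplus=\oplus_n$.

Conversely, suppose that $\oplus=\oplus_n$ and that $g$ is a rescaling of $\eta$. Every $F$ is then conformal, and $F(\mathcal N)$ is null if and only if $\mathcal N$ is null. By Lemma 2, this happens exactly when $\mathcal N$ is the undeformed cone. Together with Eq. (2), this proves our main result.

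**Theorem 1.** For a pair $(\oplus,\varphi)$, the following are equivalent.

(a) Soft photons have no delay in the channels $(k\oplus p)\oplus q$ and $k\oplus(p\oplus q)$.

(b) For some dispersion relation, photons have no delay in any channel, with any number of spectators.

(c) There are variables in which $\oplus$ is the law (5) and $\varphi(p)$ is a positive multiple of a Lorentz matrix at each $p$.

The vector $n$ is unique. In these variables, the dispersion relations in (b) are exactly those whose photon shell is $p^2=0$.

In particular, the absence of delays forces associativity. If the MCL is also commutative, or invariant under both rotations and parity, then $n=0$, and the MCL is the ordinary sum up to a change of variables.

The choice $\varphi=1$ is allowed in (c). Thus *every law (5), with $C=p^2$, has exactly zero delay in the vertex spacetime*. The argument against this in Ref. [3] was that $\partial\mathcal P/\partial p$ depends on all the momenta. It does so here as well, but through a conformal matrix, which preserves the speed of light.

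### 3.4 A second possibility: composition from the left

For more than two particles, Ref. [3] uses the bracketing $(k\oplus p)\oplus q$. Suppose that only *left-nested* channels, $((p_1\oplus p_2)\oplus p_3)\oplus\cdots$, are allowed, with the photon in any position. Then $F=\mathsf R_{q_m}\cdots\mathsf R_{q_1}\mathsf L_k$.

If there are no delays, Proposition 1 applies. In its variables each $\mathsf R_q$ has the form (4), with analytic functions $M(q)$ and $B(q)$. By Eq. (2) and Lemma 2, $\mathcal N$ is the undeformed cone and $\mathsf L_k(\mathcal N)$ is the light cone of $k$. A future null momentum can be written as $\lambda\lambda^\dagger$, with $\lambda\in\mathbb C^2$, so

$$
\det(k\oplus q-k)=0\qquad\text{for all }k\text{ and all }q=\lambda\lambda^\dagger.\tag{8}
$$

Conversely, Eq. (8) makes $\mathsf L_k(\mathcal N)$ null, and the conformal maps $\mathsf R_{q_j}$ preserve this property. It remains to solve Eq. (8).

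Fix $q=\lambda\lambda^\dagger\neq0$, and define a linear map of $\mathbb C^2\oplus\mathbb C^2$ by

$$
U(x,y)=(Mx+qw,\ w),\qquad w=(M^\dagger)^{-1}(y-Bx).
$$

It sends the plane $\Pi_k=\{(kv,v):v\in\mathbb C^2\}$ to $\Pi_{k\oplus q}$. Equation (8) says that $\Pi_k$ and $U\Pi_k$ share a nonzero vector. By analyticity this also holds for complex $k$, and so for an open set of planes. Therefore $z\wedge Uz\wedge z'\wedge Uz'=0$ for all $z,z'\in\mathbb C^4$.

The projective lines $\langle z,Uz\rangle$ thus meet pairwise, so they are either coplanar or concurrent. They are not coplanar, since a generic point lies on one of them. Hence they pass through a common point $z_0$. Modulo $z_0$, the vector $Uz$ is then parallel to $z$ for generic $z$. It follows that $U-c$ has rank one for some scalar $c$.

Using $(x,w)$ as input variables, the rank-one condition takes the form

$$
\begin{pmatrix}M-c&\lambda\lambda^\dagger\\-cB&1-cM^\dagger\end{pmatrix}=\begin{pmatrix}\lambda\\ \nu\end{pmatrix}\begin{pmatrix}\rho^\dagger&\lambda^\dagger\end{pmatrix}
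$$

for some $\nu,\rho\in\mathbb C^2$. The diagonal blocks give $(1-|c|^2)\,1=(\nu+c\rho)\lambda^\dagger$. The right side has rank at most one, so $|c|=1$ and $\nu=-c\rho$. With $\mu^\dagger=i\bar c\rho^\dagger$ we obtain

$$
M=c\,(1-i\lambda\mu^\dagger),\qquad B=\mu\mu^\dagger .\tag{9}
$$

Conversely, substituting Eq. (9) into Eq. (4) gives

$$
k\oplus\lambda\lambda^\dagger=k+\frac{(\lambda+ik\mu)(\lambda+ik\mu)^\dagger}{1-\mu^\dagger k\mu},
$$

which satisfies Eq. (8) for any $\mu$. This completes the classification.

**Theorem 2.** A model has no delay in any left-nested channel if and only if there are variables in which the photon shell is $p^2=0$, $\varphi$ is pointwise a positive multiple of a Lorentz matrix, and

$$
\boxed{\ k\oplus q=q+M(q)\,k\,\big(1-B(q)k\big)^{-1}M(q)^\dagger .\ }
$$

Here $M$ and the Hermitian matrix $B$ are analytic, with $M(0)=1$ and $B(0)=0$. The only further restriction is that, at each $q=\lambda\lambda^\dagger$, they have the form (9) for some spinor $\mu$ and phase $c$.

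The laws (5) have $\mu=N\lambda$. A simple solution outside that family has $\mu=0$:

$$
k\oplus q=\left(1+\frac{q^2}{\Lambda^2}\right)k+q,\qquad C=p^2,\qquad\varphi=1.\tag{10}
$$

This law is not commutative, so it is not the ordinary sum in other variables. It is covariant under the undeformed Lorentz transformations of every momentum and every vertex coordinate. It is therefore a fully relativistic model with no delay in the vertex spacetime, within the conventions of Ref. [3]. It is not associative, so Theorem 1 also shows that it has delays in the other bracketing.

## 4. Consequences for DSR

### 4.1 Maximally symmetric momentum spaces

The κ-Poincaré, Snyder and hybrid kinematics can be obtained by taking the translations of the MCL to be isometries of a maximally symmetric momentum space [16].

**Corollary 1.** Suppose that all the $\mathsf L_k$, or all the $\mathsf R_q$, are isometries of a metric $G$ of constant nonzero curvature, with $G(0)=\eta$. Then, for every $\varphi$ and $C$, soft photons have a nonzero delay in the channel $(k\oplus p)\oplus q$ for some spectators and directions.

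*Proof.* Suppose not, so that Section 3.2 applies. We first show that $G=\bar g$.

If the $\mathsf L_k$ are isometries, the frame $Y^\alpha$ is orthonormal for $G$, and the claim is immediate. If the $\mathsf R_q$ are isometries, they are also conformal for $\bar g$ and carry the origin to $q$, so $G=\Omega\bar g$ for some function $\Omega$. The $Y^\alpha$ are Killing fields of both metrics, which forces $\Omega=1$.

The metric $\bar g$ is locally a bi-invariant metric with structure constants $H$. Its Ricci tensor is

$$
\tfrac14H^{\alpha\gamma\delta}H^\beta{}_{\gamma\delta}\ \propto\ n^\alpha n^\beta-n^2\eta^{\alpha\beta}.
$$

This is a multiple of $\eta^{\alpha\beta}$ only for $n=0$. But then $\bar g$ is flat, a contradiction. ∎

### 4.2 Models with a definite prediction

Call a model *predictive* if its delay is a single function of the photon momentum, the same for all channels and spectators. Sending the spectators to zero shows that this function vanishes in the soft limit. A predictive model therefore satisfies condition (c) of Theorem 1.

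Let $\varphi_0(p)=d\mathsf R_p|_0$, which is a conformal matrix, and write $\varphi=\varphi_0O$. Associativity gives $\epsilon\oplus k\oplus p\oplus q=k\oplus(\mathrm{Ad}_k^{-1}\epsilon)\oplus p\oplus q$ to first order in $\epsilon$. Equation (1) then becomes

$$
\tilde u=u(p)\,\mathrm{Ad}_k^{-1}\,O(\mathcal P),\qquad u(p)=dC_p\,\varphi_0(p).\tag{11}
$$

Here $k$ is the total momentum to the left of the photon. The matrix $\mathrm{Ad}_k$ is a Lorentz transformation, because $H$ is totally antisymmetric.

Suppose that the delay is not identically zero. By analyticity, $u(p)^2\ne0$ on a dense subset of $\mathcal N$. The independence of the spectators extends analytically to all small $k$ and $q$, so we may choose $q$ such that $\mathcal P=0$.

For those $p$, a speed independent of $k$ requires the time component of $u(p)\mathrm{Ad}_k^{-1}$ to be constant. Differentiating at $k=0$ gives $u^\rho(p)H^{\mu0}{}_\rho=0$. The vectors $u(p)$ approach every null direction as $p\to0$, so they span the space. Hence $\vec n=0$.

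Conversely, if $\vec n=0$, then $\mathrm{Ad}_k$ is a spatial rotation. With $O=1$, the speed in Eq. (11) is then independent of the spectators.

**Corollary 2.** Every predictive model has the composition law (5), up to a change of variables. Its delay can be nonzero only if $\vec n=0$. For $\vec n=0$ and $\varphi=\varphi_0$, every dispersion relation gives a predictive model.

### 4.3 Spacetime and the relativity principle

For the laws (5), the choice $\varphi=\varphi_0$ makes the coordinates of the first particle independent of the other momenta. This is the prescription that gave κ-Minkowski spacetime in Ref. [3]. The columns of $\varphi_0$ are the right-invariant fields of the group, so the coordinates $\tilde x^\mu=x^\nu(\varphi_0)^\mu_\nu$ now obey

$$
\{\tilde x^\mu,\tilde x^\nu\}=\frac1\Lambda\,n_\sigma\epsilon^{\sigma\mu\nu}{}_\rho\,\tilde x^\rho .
$$

For $n=(1,0,0,0)$, time is central and the spatial coordinates close $su(2)$. By Eq. (11), the spectators rotate the direction of the photon about the axis $\vec k$, through an angle $|\vec k|/\Lambda$ at leading order. Dual lensing [7] thus survives when all the delays vanish.

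The laws (5) also admit deformed Lorentz transformations in the sense of Ref. [11], in which the transformation of a particle may depend on the other momenta. This follows from a known result, the integrated form of the first Kashiwara–Vergne equation [17]. For a Lie algebra with an invariant metric, there are analytic group-valued functions $a(X,X')$ and $a'(X,X')$ near the origin, equal there to the identity, such that

$$
\log(e^Xe^{X'})=\mathrm{Ad}_aX+\mathrm{Ad}_{a'}X' .
$$

Take $C=X^2$ with $X=\log p$, and let Lorentz transformations act linearly on $X$. By Eq. (5), each null line through the origin is a one-parameter subgroup, so the photon shell is still $p^2=0$.

The local diffeomorphism $(X,X')\mapsto(\mathrm{Ad}_aX,\mathrm{Ad}_{a'}X')$ preserves both masses and turns the MCL into a sum. Conjugating the linear Lorentz action by this map gives a two-particle action that preserves the masses and transforms $\mathcal P$ as a single momentum. Iteration extends it to any number of particles.

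This establishes the covariance of each conservation law. For $n\neq0$ we do not claim that the transformations at successive vertices are compatible with one another. That question does not arise for the model (10).

## 5. Conclusions

We have found necessary and sufficient conditions for the absence of photon time delays in the framework of Ref. [3], to all orders and for arbitrary spectators. If every channel is allowed, the condition for soft photons alone forces the MCL to be the group law (5), and fixes the spacetime up to a momentum-dependent Lorentz transformation and rescaling. If only left-nested channels are allowed, the solutions are those of Theorem 2.

This extends the single delay-free ordering of κ-Poincaré to a complete classification, and it corrects the statement that the vertex spacetime always produces delays. It also shows that the usual de Sitter kinematics avoid delays only if the channels available to the photon are restricted.

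The results are local in momentum space. They concern classical worldlines without gravity, with the same total momentum at emission and detection. Within that setting, times of flight of photons place no bound on $\Lambda$ in the models (5), or in the model (10) with left-nested channels. Tests of these models must rely on other effects, such as dual lensing or modified conservation laws.

**Abbreviations.** DSR: deformed special relativity. MCL: modified composition law.

## References

1. G. Amelino-Camelia, L. Freidel, J. Kowalski-Glikman, L. Smolin, Phys. Rev. D 84, 084010 (2011).
2. J. M. Carmona, J. L. Cortés, J. J. Relancio, Phys. Rev. D 97, 064025 (2018).
3. J. M. Carmona, J. L. Cortés, J. J. Relancio, *Observers and their notion of spacetime beyond special relativity*, arXiv:1806.01725.
4. J. M. Carmona, J. L. Cortés, J. J. Relancio, arXiv:1702.03669.
5. J. M. Carmona, J. L. Cortés, J. J. Relancio, M. A. Reyes, arXiv:2207.03799.
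6. J. J. Relancio, arXiv:2105.12573.
7. L. Freidel, L. Smolin, arXiv:1103.5626.
8. G. Amelino-Camelia, M. Arzano, S. Bianco, R. J. Buonocore, arXiv:1210.7834.
9. G. Amelino-Camelia, M. Arzano, J. Kowalski-Glikman, G. Rosati, G. Trevisan, arXiv:1107.1724.
10. S. Mignemi, G. Rosati, arXiv:1803.02134.
11. J. M. Carmona, J. L. Cortés, J. J. Relancio, arXiv:1912.12885.
12. W. Kühnel, H.-B. Rademacher, *Liouville's theorem in conformal geometry*, J. Math. Pures Appl. 88, 251 (2007).
13. I. E. Segal, *Mathematical Cosmology and Extragalactic Astronomy* (Academic Press, 1976).
14. W. Bertram, arXiv:math/0606449; W. Bertram, M. Kinyon, arXiv:0909.4438.
15. É. Cartan, J. A. Schouten, Proc. Akad. Wet. Amsterdam 29, 933 (1926); J. A. Wolf, J. Differential Geom. 6, 317 (1972).
16. J. M. Carmona, J. L. Cortés, J. J. Relancio, Phys. Rev. D 100, 104031 (2019).
17. M. Kashiwara, M. Vergne, Invent. Math. 47, 249 (1978); A. Alekseev, E. Meinrenken, C. R. Acad. Sci. Paris, Ser. I 335, 723 (2002); F. Rouvière, *Symmetric Spaces and the Kashiwara–Vergne Method* (Springer, 2014).
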